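\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\KK{\mathbb K}
\def\fn{\mathfrak n}\def\cH{\mathcal H}\def\cW{\mathcal W}
\def\rH{\mathrm H}\def\d{\mathrm d}\def\Mult{\mathsf{Mult}}\def\Db{\mathsf D^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rad}{rad}

\title[The pure spinor formalism at finite rank]{The Derived Pure Spinor Formalism at Finite Rank and the Auxiliary Field Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
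\keywords{pure spinor superfields; auxiliary fields; BV formalism; Koszul duality; Witt groups}

\begin{document}

\begin{abstract}
We strengthen the equivalence of Elliott, Hahner and Saberi between supermultiplets and modules over the Chevalley--Eilenberg algebra of the supertranslations, so that it controls both the number of component fields and the BV pairing. Every multiplet of finite rank has a strict model of finite rank, with no new ghost numbers. A free BV theory has an off-shell formulation with finitely many fields if and only if the Witt class of its pure spinor module vanishes. We compute the order of this class for the maximally supersymmetric theories in Lorentzian signature. Such a formulation exists for $n$ copies of the free vector multiplet exactly when $8\mid n$, and for $n$ copies of linearized supergravity exactly when $128\mid n$. In particular a single copy has none, whether or not Lorentz covariance is imposed.
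\end{abstract}

\maketitle

\section{Introduction}

In many supersymmetric field theories the supersymmetry algebra holds only on solutions of the equations of motion. Sometimes this can be repaired by adding finitely many auxiliary fields, as for the familiar theories with four supercharges, for the relaxed hypermultiplet~\cite{HST}, and for linearized minimal supergravity in ten dimensions~\cite{HNP}. For maximally supersymmetric Yang--Mills theory and for maximal supergravity no such repair has been found. The auxiliary field problem asks for which theories one exists.

The main negative evidence is the counting argument of Siegel and Ro\v cek~\cite{SR}, extended by Rivelles and Taylor~\cite{RT}; see~\cite{CGGG} for a review. It compares the number of fermionic components with the dimension of a Clifford module, using assumptions on the Lorentz representations of the auxiliary fields and on how they enter the action. In a related direction, Berkovits showed that with seven auxiliary scalars nine of the sixteen supercharges of ten-dimensional Yang--Mills theory close off shell, and that his ansatz allows no more~\cite{Ber,BBBM}. We know of no earlier criterion that is both necessary and sufficient.

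The pure spinor formalism takes another route, building multiplets from modules over the ring of functions on the variety of square-zero supercharges~\cite{EHSW}. Let $\fn$ be a supertranslation algebra. Elliott, Hahner and Saberi proved that a derived version of the construction is an equivalence between multiplets and equivariant modules over $C^\bullet(\fn)$~\cite[Theorem~4.3]{EHS}. Their theorem replaces any multiplet by a strict one. As they point out, the replacement generally has infinitely many component fields. The theorem also does not keep track of the pairing that makes a multiplet into a free theory. Later work relates the formalism to finite off-shell multiplets in dimension one~\cite{ENSW} and in dimensions two to four~\cite{HS}.

In this paper we remove both limitations, for arbitrary $\fn$ and an arbitrary reductive symmetry group. Informally, the first result is the following.

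\begin{thm*}[Theorem~\ref{thm:equiv}]
Multiplets of finite rank, strict multiplets of finite rank, and $C^\bullet(\fn)$-modules with finitely generated cohomology form equivalent derived categories, compatibly with duality. A multiplet of finite rank can be strictified without enlarging its range of ghost numbers.
\end{thm*}

So finiteness alone is never an obstruction to off-shell closure. The obstruction comes from the Batalin--Vilkovisky (BV) pairing, and our main result identifies it. The pure spinor module of a free theory is self-dual, and therefore has a class in a Witt group.

\begin{thm*}[Theorem~\ref{thm:main}]
A free BV theory has an off-shell formulation with finitely many fields if and only if its Witt class vanishes. In that case it has one in which supersymmetry acts strictly and no new ghost numbers occur.
\end{thm*}

Our notion of off-shell formulation allows closure up to gauge transformations, additional gauge symmetries, higher derivatives, and the loss of Lorentz covariance. The criterion can be evaluated exactly in the cases of most interest.

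\begin{thm*}[Corollary~\ref{cor:max}]
In Lorentzian signature and dimension at least two, $n$ copies of the free vector multiplet with $16$ supercharges have an off-shell formulation with finitely many fields if and only if $8\mid n$. For linearized supergravity with $32$ supercharges the condition is $128\mid n$.
\end{thm*}

We also show that every free Lorentzian theory with an even number of supercharges has a finite off-shell formulation after taking enough copies, and that Berkovits' bound of nine supercharges holds for any finite set of auxiliary fields.

\begin{rmk}
Several ingredients are not ours. The equivalences in Theorem~\ref{thm:equiv} are forms of the Koszul duality between intersections of quadrics, Clifford algebras and matrix factorizations~\cite{BEH,Kap,Isik,Ship}, and truncating a resolution at a free syzygy is a standard device, also used in~\cite{HS}. We give direct proofs because we need control of ghost numbers and of strict morphisms. The Witt groups are those of Balmer~\cite{Bal}, which parallel Ranicki's algebraic surgery~\cite{Ran}. Our lower bounds combine the Clifford module count of~\cite{SR} with a signature jump of the kind used in knot theory~\cite{Mil}. The relation between Clifford modules and torsion in Witt groups of real quadrics was studied by Xie~\cite{Xie}.
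\end{rmk}

\subsection*{Further directions}
\begin{enumerate}
\item Our existence results concern free theories only. The obstructions pass to interacting theories by linearization (Remark~\ref{rmk:int}), but we have no sufficient condition in the presence of interactions.
\item The formulation of eight vector multiplets cannot be Lorentz covariant in ten dimensions (Corollary~\ref{cor:cov}). We do not know whether some number of copies has a Lorentz covariant formulation in four dimensions.
\item We do not compute the Witt group itself. It would be useful to describe it through the orbits of the nilpotence variety, that is, through the twists of a theory.
\end{enumerate}

\section{The category of finite multiplets}

\subsection{Gradings}
The ground field $\Bbbk$ is $\RR$ or $\CC$. Let $\fn=\fn_1\oplus\fn_2$ be a finite-dimensional super Lie algebra with $\fn_1$ odd and $\fn_2$ even and central. Put $N=\dim\fn_1$, and choose bases with $[Q_\alpha,Q_\beta]=2f^\mu_{\alpha\beta}p_\mu$. We write
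\[
U=U(\fn),\qquad S=\Bbbk[p_\mu]\subset U,\qquad R=\Bbbk[\lambda^\alpha],\qquad f^\mu=f^\mu_{\alpha\beta}\lambda^\alpha\lambda^\beta,\qquad W=p_\mu f^\mu .
\]
The ideal $I=(f^\mu)\subset R$ defines the nilpotence variety. The Chevalley--Eilenberg algebra is $C=R[v^\mu]$, with $\d v^\mu=f^\mu$.

All objects are graded by a ghost number $g$ and a weight $w$. The bidegrees $(g,w)$ of $Q_\alpha$, $p_\mu$, $\lambda^\alpha$, $v^\mu$ are $(0,-1)$, $(0,-2)$, $(1,1)$, $(1,2)$, and differentials have bidegree $(1,0)$. Signs follow the Koszul rule for the \emph{total degree} $g-w$. Fields of even weight are called bosonic. The algebra $C$ lies in total degrees $\le0$, and $\rH^0(C)=R/I$.

We fix a reductive algebraic group $G$ acting on $\fn$ and preserving weights. All objects are representations of $G$ and all maps are equivariant. Together with the weight, $G$ plays the role of the algebra $\mathfrak g_0$ of~\cite{EHS}. It may be the Lorentz group, a group of internal symmetries, or trivial. By complete reducibility, a finitely generated graded free module over $S$ or $R$ has an invariant space of generators.

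\subsection{Finite multiplets}
\begin{dfn}
A \emph{finite multiplet} $M=(E,\delta)$ is a finite-dimensional bigraded representation $E$, together with an $S\otimes R$-linear endomorphism $\delta$ of $E\otimes S\otimes R$ of bidegree $(1,0)$ such that $\delta^2=W$. We write
\[
\delta=D+\rho^{(1)}+\rho^{(2)}+\cdots,
\]
where $\rho^{(k)}$ has degree $k$ in $\lambda$. The multiplet is \emph{strict} if $\rho^{(k)}=0$ for $k\geq2$.
\end{dfn}

After the substitution $p_\mu=\partial/\partial x^\mu$, the equation $\delta^2=W$ says that the $\rho^{(k)}$ define an $L_\infty$ action of $\fn$ on the complex $(C^\infty(\fn_2)\otimes E,D)$, in which translations act geometrically and do not enter the higher operations. Up to sign conventions, this is the form in which multiplets of finite rank are used in~\cite{EHS}. A strict finite multiplet is the same as a bounded complex of graded $U$-modules that are finitely generated and free over $S$.

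The $S\otimes R$-linear maps of weight zero between two finite multiplets form a complex under the commutator with $\delta$. A \emph{morphism} is a closed map of ghost number zero, and it is \emph{strict} if it does not depend on $\lambda$. Let $\Mult$ be the resulting homotopy category, which is triangulated. Each finite multiplet determines two complexes
\[
M_S=(E\otimes S,D),\qquad M_R=(E\otimes R,\delta|_{p=0}),
\]
which we grade by ghost number and by total degree respectively.

\begin{lem}\label{lem:qis}
A morphism is invertible in $\Mult$ if and only if it is a quasi-isomorphism on $M_S$, if and only if it is one on $M_R$. Every finite multiplet is isomorphic in $\Mult$ to a \emph{minimal} one, in which $\delta_0=\delta|_{p=\lambda=0}$ vanishes.
\end{lem}

\begin{proof}
For the first claim we pass to the cone. Both $M_S$ and $M_R$ are bounded complexes of graded free modules, so each is acyclic exactly when $(E,\delta_0)$ is. In that case let $\eta$ contract $(E,\delta_0)$. Then $[\delta,\eta]=1+u$, where $u$ commutes with $\delta$ and vanishes modulo $(p,\lambda)$. Since $p$ and $\lambda$ have positive degree for the grading $2g-w$, and $E$ is finite-dimensional, $u$ is nilpotent. So $\eta(1+u)^{-1}$ contracts $M$. Conversely, a contraction of $M$ reduces to one of $(E,\delta_0)$.

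For the second claim choose a complement $E'$ to $\ker\delta_0$. The submodule generated by $E'$ and $\delta E'$ is a free summand and is stable under $\delta$. It is contractible by the first part, and the quotient is minimal.
\end{proof}

\subsection{BV multiplets}
The dual of $M$ is $M^\vee=(E^*,-\delta(-p,\lambda)^t)$, formed with the formal adjoint of $\delta$. Fix an even integer $c$. Let $M^!$ be $M^\vee$ with weights raised by $c$, and let $M^\dagger=M^![-1]$. The fibre of $M^\dagger$ in bidegree $(g,w)$ is dual to $E^{1-g,c-w}$. A morphism $h\colon M\to M^\dagger$ is the same as a form with values in $S\otimes R$, sesquilinear for the involution $\bar p=-p$, $\bar\lambda=\lambda$, such that
\begin{equation}\label{eq:inv}
h(\delta m,m')+(-1)^{|m|}h(m,\delta m')=0 .
\end{equation}

\begin{dfn}
A \emph{BV multiplet} is a finite multiplet $M$ with a morphism $h\colon M\to M^\dagger$ that is invertible in $\Mult$ and satisfies $h(m,m')=-(-1)^{|m||m'|}\overline{h(m',m)}$. It is \emph{standard} if $h$ is a constant nondegenerate form on $E$. An \emph{equivalence} of BV multiplets is an isomorphism in $\Mult$ that matches the pairings up to homotopy.
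\end{dfn}

A standard BV multiplet is a free supersymmetric BV theory in the usual sense, with action $\frac12\int h(\phi,D\phi)$. Every BV multiplet is equivalent to a standard one. Indeed, on a minimal model we have $h=h_0(1+u)$, where $h_0$ is constant and nondegenerate and $u$ is nilpotent and self-adjoint for $h_0$. Conjugating $\delta$ by $(1+u)^{1/2}$ replaces $h$ by $h_0$.

\begin{dfn}
A standard BV multiplet is \emph{off shell} if $\delta$ preserves $E^{\geq1}\otimes S\otimes R$, where $E^{\geq1}$ is the space of antifields, of ghost number at least one. A \emph{finite off-shell model} of a BV multiplet is an equivalent off-shell BV multiplet.
\end{dfn}

The condition says that the BV action, extended by the supersymmetry ghosts $\lambda$, is at most linear in antifields. Thus supersymmetry closes without the equations of motion, though possibly only up to gauge transformations. Every strict standard BV multiplet is off shell.

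\subsection{The Witt group}
Let $F$ be a finite multiplet and $B\colon F\to F^!$ a graded symmetric morphism. We write $\partial(F,B)$ for the standard BV multiplet $F\oplus F^\dagger$, with the tautological pairing and with $B$ as the off-diagonal term of $\delta$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose that $M$ is standard and that $\Lambda\subset E$ is a graded invariant Lagrangian subspace with $\Lambda\otimes S\otimes R$ stable under $\delta$. Then $M\cong\partial(F,B)$, where $F$ is the quotient multiplet.
\end{itemize}
To see this, choose an invariant Lagrangian complement to $\Lambda$. By~\eqref{eq:inv} the diagonal blocks of $\delta$ are dual to each other and the off-diagonal block is symmetric.

A \emph{Lagrangian} of a BV multiplet $(M,h)$ is an exact triangle
\[
L\xrightarrow{\ \alpha\ }M\xrightarrow{\ \alpha^\dagger h\ }L^\dagger\xrightarrow{\ \beta\ }L[1]
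\]
that $h$ identifies with its own dual, which means that $\beta$ is symmetric. The \emph{Witt group} $\cW$ is the monoid of equivalence classes of BV multiplets under direct sum, modulo those that have a Lagrangian. The inverse of $[M,h]$ is $[M,-h]$.

The category $\Mult$ is the homotopy category of a pretriangulated dg-category with duality in which $2$ is invertible, so Balmer's theory applies. A symmetric homotopy class has a symmetric representative, by averaging, and Balmer's cone of a symmetric morphism $B$ is $\partial(F,B)$. The facts we need read as follows.

\begin{prop}[Balmer~\cite{Bal}]\label{prop:balmer}
Up to equivalence, $\partial(F,B)$ depends only on the isomorphism class of the pair $(F,B)$ in $\Mult$. A BV multiplet has a Lagrangian if and only if it is equivalent to some $\partial(F,B)$, if and only if its class in $\cW$ is zero.
\end{prop}

\section{Finite pure spinor superfields}

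\subsection{Truncation}
We write $\tau_{\geq a}P$ for the quotient of a complex $P$ by its terms of degree less than $a$ and by the boundaries in degree $a$.

\begin{lem}\label{lem:trunc}
Let $A$ be $S$ or $R$, and let $P$ be a bounded above complex of finitely generated graded free $A$-modules with $\rH^j(P\otimes_A\Bbbk)=0$ for $j<a$. Then $P\to\tau_{\geq a}P$ is a quasi-isomorphism onto a bounded complex of finitely generated free modules. If $P$ has bounded cohomology, the hypothesis holds for $a\ll0$.
\end{lem}

\begin{proof}
The complex $P$ is the direct sum of a minimal complex, which has no terms below degree $a$, and of two-term complexes $A\xrightarrow{1}A$. The last claim is Hilbert's syzygy theorem.
\end{proof}

If $P$ is a complex of $U$-modules graded by ghost number, then so is $\tau_{\geq a}P$. If $P$ is a dg $C$-module graded by total degree, then so is $\tau_{\geq a}P$, because $C$ lies in non-positive degrees.

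\subsection{Strictification}
Let $R^*$ be the graded dual of $R$, on which $\lambda$ acts by contraction. Let $r_\alpha(u)=(-1)^{|u|}uQ_\alpha$ for $u\in U$, so that $(\lambda^\alpha r_\alpha)^2=-W$. For a finite multiplet $M$ put
\[
P(M)=\big(U\otimes R^*\otimes E,\ \delta-\lambda^\alpha r_\alpha\big).
\]
This is a complex of finitely generated free $U$-modules. It vanishes above the top ghost number of $E$.

\begin{lem}\label{lem:P}
The inclusion $M_S\to P(M)$ is a quasi-isomorphism. For a strict finite multiplet $M'$ there is a natural isomorphism of complexes $\Hom_U(P(M),M')\cong\Hom(M,M')$.
\end{lem}

\begin{proof}
Write $U=S\otimes\wedge^\bullet\fn_1$, and filter $P(M)$ by the exterior degree plus the degree in $R^*$. The associated graded complex is the tensor product of $M_S$ with the Koszul complex $\wedge^\bullet\fn_1\otimes R^*$, which is exact in positive filtration degree. This proves the first claim.

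A $U$-linear map from $P(M)$ to $M'$ is a linear map $R^*\otimes E\to E'\otimes S$. Since $E'$ is bounded in ghost number, this is the same as a map $E\to E'\otimes S\otimes R$. The term $\lambda^\alpha r_\alpha$ turns into $\rho^{(1)}$ of $M'$, so the differentials agree.
\end{proof}

\subsection{The pure spinor functors}
Call a dg $C$-module \emph{finite} if it is finitely generated and free over $R$. For a finite module $K$ and a finite multiplet $M$, define
\[
\Phi(K)=\big(K\otimes S,\ \d_K+v^\mu p_\mu\big),\qquad
\Gamma(M)=\big(C\otimes\Bbbk[x^\mu]\otimes E,\ \d+\delta(\partial_x,\lambda)-v^\mu\partial_{x^\mu}\big).
\]
Since $[\d_K,v^\mu]=f^\mu$, the first is a finite multiplet, and $\Phi(K)_R=K$. It is our finite-rank replacement for the functor $A^\bullet$ of~\cite{EHS}. The second is their functor of derived $\fn$-invariants, computed with polynomial sections. It is bounded above and semifree over $C$, and it is finitely generated and free over $R$ in each total degree.

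\begin{lem}\label{lem:Gamma}
The inclusion $M_R\to\Gamma(M)$ is a quasi-isomorphism. For finite $K$ there is a natural isomorphism of complexes $\Hom_C(\Gamma(M),K)\cong\Hom(M,\Phi(K))$.
\end{lem}

\begin{proof}
Filter $\Gamma(M)$ by the polynomial degree in $x$ and $v$. The associated graded complex is the tensor product of $M_R$ with the polynomial de Rham complex, which proves the first claim.

A $C$-linear map from $\Gamma(M)$ to $K$ is a linear map $\Bbbk[x]\otimes E\to K$. The space $\Bbbk[x]$ is the graded dual of $S$, and $K$ is bounded in total degree, so this is the same as a map $E\to K\otimes S$. The term $v^\mu\partial_{x^\mu}$ turns into the term $v^\mu p_\mu$ of $\Phi(K)$.
\end{proof}

\section{An equivalence of categories}

Let $\Db(U)$ be the bounded derived category of finitely generated graded $U$-modules. Let $\Db(C)$ be the derived category of dg $C$-modules whose total cohomology is finitely generated over $R$. Every object of either category has a bounded above free (respectively semifree) resolution with finitely many generators in each degree. By Lemma~\ref{lem:trunc}, every object of $\Db(U)$ is therefore represented by a strict finite multiplet, and every object of $\Db(C)$ by a finite module.

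\subsection{The equivalence at finite rank}
\begin{thm}\label{thm:equiv}
The inclusion of strict multiplets and the functor $\Gamma$ induce equivalences of triangulated categories
\[
\Db(U)\xrightarrow{\ \sim\ }\Mult\xrightarrow{\ \sim\ }\Db(C).
\]
The second takes the duality $M\mapsto M^\vee$ to $\RHom_R(-,R)$. Moreover:
\begin{enumerate}
\item a finite multiplet with ghost numbers in $[a,b]$ is isomorphic in $\Mult$ to a strict finite multiplet with ghost numbers in $[a,b]$;
\item if $\phi\colon M\to M'$ is a morphism between strict finite multiplets, then there are a strict finite multiplet $M''$ and a strict quasi-isomorphism $\pi\colon M''\to M$ such that $\phi\pi$ is homotopic to a strict morphism.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $M$ has ghost numbers in $[a,b]$. By Lemma~\ref{lem:P}, the complex $P(M)\otimes_S\Bbbk$ has no cohomology below degree $a$. By Lemma~\ref{lem:trunc}, $M''=\tau_{\geq a}P(M)$ is a strict finite multiplet with ghost numbers in $[a,b]$. The projection $P(M)\to M''$ corresponds to a morphism $\iota\colon M\to M''$, whose component at $\lambda=0$ is the quasi-isomorphism $M_S\to P(M)\to M''$. So $\iota$ is invertible in $\Mult$ by Lemma~\ref{lem:qis}. This proves (1).

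For (2), lower $a$ until it bounds the ghost numbers of $M'$ as well. The identity of $M$ and the morphism $\phi$ correspond to maps from $P(M)$ to $M$ and to $M'$. These factor through strict morphisms $\pi$ and $\phi'$ out of $M''$, with $\pi\iota=1$ and $\phi'\iota=\phi$. Hence $\pi$ is a quasi-isomorphism and $\phi\pi=\phi'$ in $\Mult$.

In particular $P(M)$ is a free resolution of $M$ when $M$ is strict. So Lemma~\ref{lem:P} identifies morphisms in $\Db(U)$ with morphisms in $\Mult$. The identification is natural for strict morphisms and sends each strict morphism to itself. Since every morphism is a fraction of strict ones, it respects composition. With (1), this gives the first equivalence.

Next, given $M'$, let $\Gamma(M')\to K$ be a quasi-isomorphism onto a finite truncation. The corresponding morphism $M'\to\Phi(K)$ restricts at $p=0$ to the quasi-isomorphism $M'_R\to\Gamma(M')\to K$, so it is invertible in $\Mult$. As $\Gamma(M)$ is semifree, Lemma~\ref{lem:Gamma} gives
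\[
\Hom_{\Mult}(M,M')\cong\Hom_{\Mult}(M,\Phi K)\cong\Hom_{\Db(C)}(\Gamma M,K)\cong\Hom_{\Db(C)}(\Gamma M,\Gamma M').
\]
By naturality the composite is induced by $\Gamma$, which is therefore fully faithful. For any finite $K$, the map $\Gamma\Phi(K)\to K$ corresponding to the identity of $\Phi(K)$ restricts to the identity on $\Phi(K)_R=K$. It is thus a quasi-isomorphism, and $\Gamma$ is essentially surjective.

Finally, the dual module $\Hom_R(K,R)$ has differential $-\d_K^t$, and $v^\mu$ acts on it by its transpose. Hence $\Phi(\Hom_R(K,R))=\Phi(K)^\vee$, which is the statement about duality.
\end{proof}

\subsection{Main theorem and proof}
By Theorem~\ref{thm:equiv}, a BV multiplet corresponds to a self-dual object of $\Db(C)$, and $\cW$ is a Witt group of coherent sheaves on the derived nilpotence variety.

\begin{thm}\label{thm:main}
Let $M$ be a BV multiplet with ghost numbers in $[-a,a+1]$, where $a\geq0$. The following are equivalent.
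\begin{enumerate}
\item $M$ is equivalent to a strict standard BV multiplet with ghost numbers in $[-a,a+1]$.
\item $M$ has a finite off-shell model.
\item $M$, or equivalently its pure spinor module $\Gamma(M)$, has a Lagrangian.
\item $[M]=0$ in $\cW$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). In an off-shell model the antifields form a Lagrangian subspace as in $(*)$, so (2) implies (3). Conditions (3) and (4) are equivalent by Proposition~\ref{prop:balmer}.

Assume (3), so that $M$ is equivalent to some $\partial(F,B)$. By Theorem~\ref{thm:equiv}(1) we may take $F$ strict, and then $F^!$ is strict too. By Theorem~\ref{thm:equiv}(2) there is a strict quasi-isomorphism $\pi\colon F_1\to F$ such that $B\pi$ is homotopic to a strict morphism $B'$. Let $B_1$ be the symmetrization of $\pi^!B'$. It is strict, symmetric, and homotopic to $\pi^!B\pi$. So $M$ is equivalent to $X=\partial(F_1,B_1)$, which is strict and standard.

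It remains to shorten $X$. Since $X$ is off shell, $X=\partial(F_2,B_2)$, where $F_2$ is the strict multiplet of fields of $X$ of ghost number $\le0$, and $B_2$ is the component of $D$ from ghost number zero to ghost number one. For $j<-a$ we have
\[
\rH^j\big((F_2)_S\otimes_S\Bbbk\big)=\rH^j(X_S\otimes_S\Bbbk)=\rH^j(M_S\otimes_S\Bbbk)=0 .
\]
By Lemma~\ref{lem:trunc}, $F_2\to F_3=\tau_{\geq-a}F_2$ is a quasi-isomorphism onto a strict finite multiplet. The form $B_2$ involves only ghost number zero and vanishes on boundaries, so it descends to a form $B_3$ on $F_3$. Then $\partial(F_3,B_3)$ is the model required in (1).
\end{proof}

\subsection{Some consequences of the theorem}
Write $\cH^j(M)=\rH^j(M_R)=\rH^j(\Gamma M)$. These are finitely generated $R/I$-modules. The equivalence $\Gamma$ carries the standard $t$-structure of $\Db(C)$ to $\Mult$, so we may truncate a multiplet with respect to $j$. Since $(M^\dagger)_R=\Hom_R(M_R,R)[c-1]$, there is a spectral sequence
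\begin{equation}\label{eq:ss}
\Ext^i_R(\cH^j(M),R)\ \Longrightarrow\ \cH^{1-c+i-j}(M^\dagger).
\end{equation}
We deduce one sufficient and one necessary condition for the existence of a finite off-shell model.

\begin{prop}\label{prop:gap}
Let $X$ be a BV multiplet, let $0\le r\le N$, and put $j_0=(1-c+r)/2$. Suppose that $\Ext^i_R(\cH^j(X),R)=0$ whenever $i\neq r$ and $|j-j_0|\le N$. If $j_0$ is an integer, suppose also that $\cH^{j_0}(X)=0$. Then $[X]=0$.
\end{prop}

\begin{proof}
Consider the truncation triangle $L\to X\to L'$, with $L$ in degrees $<j_0$ and $L'$ in degrees $>j_0$. In~\eqref{eq:ss}, the module $\cH^j$ contributes to the degrees $2j_0-j+(i-r)$. Here $|i-r|\le N$ always, and $i=r$ if $|j-j_0|\le N$. Hence $L^\dagger$ lies in degrees $>j_0$, and $L'^\dagger$ lies in degrees $<j_0$. By the uniqueness of truncations, $h$ identifies $L'$ with $L^\dagger$.

We obtain a triangle $L\to X\to L^\dagger\to L[1]$ whose dual has the same first two maps. Since $\Hom(L[1],L^\dagger)=0$, the first two maps determine the third. So the triangle is a Lagrangian.
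\end{proof}

\begin{prop}\label{prop:generic}
Suppose that $I$ is prime and that $M$ is a BV multiplet with $\Gamma(M)\simeq R/I$ up to a shift. Let $V$ be a nondegenerate quadratic space with trivial $G$-action such that $M\otimes V$ has a finite off-shell model. Then $\dim V$ is even. If $G$ has a dense orbit on the complexified nilpotence variety, then $V$ is hyperbolic.
\end{prop}

\begin{proof}
Let $\KK$ be the fraction field of $R/I$, and localize the long exact sequence of a Lagrangian $L\to M\otimes V\to L^\dagger$ at $I$. Its terms become finite-dimensional vector spaces over $\KK$. Since $R_I$ is regular local, \eqref{eq:ss} degenerates and the duality becomes $\KK$-linear duality up to a shift. The induced pairing on $V\otimes\KK$ is a nonzero multiple of the given form. Exactness says that the image of the cohomology of $L$ in $V\otimes\KK$ is its own orthogonal, so $\dim V$ is even.

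This image is $G$-stable, and so defines an invariant rational map from the nilpotence variety to the Grassmannian of $V$. If there is a dense orbit the map is constant, and its value is a Lagrangian subspace of $V$ defined over $\Bbbk$.
\end{proof}

\section{Applications}

From now on $\Bbbk=\RR$, and $G$ is trivial, unless we say otherwise. For $\xi\in\fn_2^*$ let $q_\xi=\xi_\mu f^\mu$, a quadratic form on $\fn_1$. We assume that $\fn$ is \emph{Lorentzian}, meaning that $q_\tau$ is positive definite for some $\tau$, which we fix. We call $\xi$ \emph{null} if $q_\xi$ is positive semidefinite, nonzero and degenerate. For the usual supertranslation algebras, $\tau$ is timelike, and a future-directed lightlike $\xi$ is null with $q_\xi$ of rank $N/2$.

Let $\ell_N$ be the dimension of an irreducible real module over the even Clifford algebra of a definite form of rank $N$. By~\cite{ABS},
\[
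(\ell_1,\dots,\ell_8)=(1,2,4,4,8,8,8,8),\qquad \ell_{N+8}=16\,\ell_N .
\]
In particular $\ell_N=2^{N/2-1}$ when $8\mid N$.

\subsection{A signature obstruction}
Let $M$ be a standard BV multiplet. The plane waves of momentum $\xi$ form the complex $E_\xi=(E\otimes\CC,D(i\xi))$. We extend $h$ to $E\otimes\CC$ antilinearly in the first argument, so that~\eqref{eq:inv} continues to hold at $p=i\xi$.

Fix a null $\xi$. Put $D_t=D(i\xi+it\tau)$ and $B_t(m,m')=h(m,D_tm')$ for $m,m'$ of ghost number zero. On bosonic fields $B_t$ is a Hermitian form with radical $\ker D_t$. Differentiating $B_t(D_t\,\cdot\,,\,\cdot\,)=0$ shows that the derivative $\dot B_0$, restricted to $\ker D_0$, descends to the bosonic part of $\rH^0(E_\xi)$.

\begin{dfn}
We call $M$ \emph{regular} at $\xi$ if $\rH^j(E_\xi)=0$ for $j<0$ and $\dot B_0$ is nondegenerate on the bosonic part of $\rH^0(E_\xi)$. We write $s(M)$ for the signature of this form.
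\end{dfn}

In a massless unitary theory, $|s(M)|$ is the number of bosonic polarization states.

\begin{thm}\label{thm:sign}
If $M$ is regular at a null momentum and has a finite off-shell model, then $\ell_N$ divides $2s(M)$.
\end{thm}

\begin{proof}
We first check that regularity and $s$ are invariant under an equivalence $\phi\colon M'\to M$ of standard BV multiplets. Specializing $\phi$ and a homotopy between the pairings at $\lambda=0$, $p=i\xi+it\tau$ gives a homotopy equivalence $\phi_t$ and forms $\eta_t$ with
\[
B_t(\phi_tm,\phi_tm')=B'_t(m,m')+\eta_t(D'_tm,D'_tm').
\]
For $m,m'\in\ker D'_0$ the last term is $O(t^2)$, and $\phi_0m$ and $\phi_0m'$ lie in the radical of $B_0$. So $\dot B_0(\phi_0m,\phi_0m')=\dot B'_0(m,m')$. We may therefore assume that $M$ itself is off shell.

Below, signatures are taken on bosonic fields. Since $E_\xi$ is exact in negative degrees, $D_t\colon E^{-1}\otimes\CC\to E^0\otimes\CC$ has constant rank for small $t$. Restrict $B_t$ to a fixed complement of the image of $D_0$. This does not change its signature for small $t$. At $t=0$ the radical of the restriction is the bosonic part of $\rH^0(E_\xi)$, on which $\dot B_0$ is nondegenerate. Hence
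\begin{equation}\label{eq:jump}
\sign B_t-\sign B_{-t}=2s(M)\qquad\text{for small }t>0 .
\end{equation}

Now fix a small $t\neq0$ and write $q=q_{\xi+t\tau}$. Let $\rho(Q)$ be the value of $\rho^{(1)}$ at $\lambda=Q$ and $p=i\xi+it\tau$. Because $M$ is off shell, $\rho^{(2)}$ vanishes on $E^1$. The equation $\delta^2=W$ therefore gives $\rho(Q)^2=iq(Q)$ on $(E^0\otimes\CC)/\ker D_t$. So the operators
\[
\gamma(Q,Q')=-i\rho(Q)\rho(Q')
\]
make the bosonic part $\mathcal V$ of this quotient a module over the even Clifford algebra of $q$. By~\eqref{eq:inv}, we have $B_t(\rho(Q)m,m')=(-1)^{|m|}B_t(m,\rho(Q)m')$. It follows that the adjoint of $\gamma(Q,Q')$ on $\mathcal V$ is $\gamma(Q',Q)$. Thus $\gamma(Q,Q')$ multiplies $B_t$ by $q(Q)q(Q')$.

For $t<0$ the form $q$ takes both signs, since $q_\xi$ is degenerate and nonzero. Then $B_t$ is isometric to $-B_t$ on $\mathcal V$, and $\sign B_t=0$.

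For $t>0$ the form $q$ is positive definite. Define an antilinear involution $Jm=(-1)^{w/2}\bar m$ on fields of even weight $w$. A matrix entry of $D$ from weight $w$ to weight $w'$ is a real homogeneous polynomial in $p$ of degree $(w'-w)/2$. For $\rho(Q)\rho(Q')$ the degree is one higher. Hence $J$ commutes with $D_t$ and with each $\gamma(Q,Q')$, and
\[
B_t(Jm,Jm')=(-1)^{c/2}\,\overline{B_t(m,m')}.
\]
If $c/2$ is odd, then $\sign B_t=0$. Otherwise $B_t$ is the complexification of a real symmetric form on the real Clifford module $\mathcal V^J$. For a $q$-orthonormal basis, the $\gamma(Q_\alpha,Q_\beta)$ generate a finite group of isometries of this form. Diagonalize the form with respect to an invariant Euclidean product. Its positive and negative parts are Clifford submodules, so $\ell_N$ divides $\sign B_t$. The theorem now follows from~\eqref{eq:jump}.
\end{proof}

\begin{rmk}\label{rmk:weights}
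The weight grading entered this proof only through $J$. Suppose that we keep only its parity, so that inhomogeneous operators and mass parameters are allowed. The same argument with complex Clifford modules shows that $2^{\lceil N/2\rceil-1}$ divides $2s(M)$. For $8\mid N$ this is the same condition.
\end{rmk}

\subsection{Constructing off-shell models}
\begin{thm}\label{thm:exist}
Let $M$ be a standard BV multiplet.
\begin{enumerate}
\item If $N$ is even, then $\ell_N[M]=0$.
\item Suppose that $16\mid N$, and that $\xi$ is null with $q_\xi$ of rank $N/2$. If $\rH^j(E_\xi)=0$ for $j<0$ and $\dim\rH^0(E_\xi)=2^{N/4}$, then $\ell_{N/2}[M]=0$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1) put $\xi=\tau$. In both cases write $q=q_\xi$. Let $\Delta=\Delta_0\oplus\Delta_1$ be an irreducible real graded Clifford module for $\fn_1/\rad q$, with $\sigma(Q)^2=q(Q)$. Give it a Euclidean product for which $\Delta_0\perp\Delta_1$ and each $\sigma(Q)$ is symmetric. The dimension of $\Delta_0$ is $\ell_N$ in case (1) and $\ell_{N/2}$ in case (2). We will represent $(\dim\Delta_0)[M]$ by a multiplet to which Proposition~\ref{prop:gap} applies.

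\smallskip
\emph{Step 1: a change of representative.}
For $|w|\le n$ let $T^w$ be a copy of $\Delta_{w\bmod2}$ in bidegree $(0,w)$, and let $T=\bigoplus_wT^w$. This is a finite-dimensional $U$-module, on which $Q$ acts by $\sigma(Q)\colon T^w\to T^{w-1}$ and $p_\mu$ acts by $\nu_\mu=\xi_\mu\,\mathrm{id}\colon T^w\to T^{w-2}$. Maps leaving the range of weights are set to zero. Put
\[
\omega(y,y')=(-1)^{w(w-1)/2}\langle y,y'\rangle\qquad\text{for }y\in T^w,\ y'\in T^{-w}.
\]
This form is nondegenerate and graded symmetric. It satisfies
\[
\omega(Qy,y')+(-1)^{|y|}\omega(y,Qy')=0,\qquad\omega(\nu_\mu y,y')+\omega(y,\nu_\mu y')=0.
\]
Hence
\[
X_n=\big(E\otimes T,\ \delta(p-\nu,\lambda)+\sigma(\lambda),\ h\otimes\omega\big)
\]
is a standard BV multiplet. Indeed, its differential squares to $(p_\mu-\nu_\mu)f^\mu+\nu_\mu f^\mu=W$.

The projection $T^{\le0}\to T^0$ is a map of $U$-modules, where $\fn$ acts trivially on $T^0=\Delta_0$. Its graph, tensored with $E$, is a Lagrangian subspace as in $(*)$ of the direct sum of $X_n$ and $(M\otimes\Delta_0,-h\otimes\omega)$. So $[X_n]=(\dim\Delta_0)[M]$ for every $n$.

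Consider the $\ZZ/2$-graded complex
\[
Z=\big(E\otimes\Delta\otimes R,\ \delta(-\xi,\lambda)+\sigma(\lambda)\big).
\]
In any fixed finite range of total degrees, $(X_n)_R$ agrees with the $2$-periodic unfolding of $Z$ once $n$ is large. In that range
\begin{equation}\label{eq:periodic}
\cH^j(X_n)=\rH^{j\bmod2}(Z).
\end{equation}
In particular $\rH(Z)$ is annihilated by $I$.

\smallskip
\emph{Step 2: case (1).}
The commutator of the differential of $Z$ with $\sigma(Q)$ is the linear form $2q(\lambda,Q)$. As $q$ is nondegenerate, every $\lambda^\alpha$ annihilates $\rH(Z)$. So $\rH(Z)$ is finite-dimensional, and $\Ext^i_R(\rH(Z),R)=0$ for $i\neq N$. The number $j_0=(1-c+N)/2$ is not an integer. By~\eqref{eq:periodic} and Proposition~\ref{prop:gap} with $r=N$, we get $[X_n]=0$ for large $n$.

\smallskip
\emph{Step 3: case (2).}
We may complexify in order to compute $\rH(Z)$. Rescaling by weights identifies $(E\otimes\CC,D(-\xi))$ with $E_\xi$. By the hypothesis and the pairing $h$, its cohomology consists of two spaces $H_0$ and $H_1$, in ghost numbers zero and one, each of dimension $2^{N/4}$. Through $\rho=\rho^{(1)}|_{p=-\xi}$, each is a graded module over the Clifford algebra of $-q$. An irreducible graded module over this algebra is annihilated by $\rad q$ and has dimension $2^{N/4}$. So $H_0$ and $H_1$ are irreducible, and $\rad q$ acts on them by zero.

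The complex $Z$ is also graded by ghost number, and its differential is $D(-\xi)$ plus terms of positive degree in $\lambda$. By homotopy transfer we may replace it by $(H_0\oplus H_1)\otimes\Delta\otimes R$, with a differential that has no constant term and has linear term $\rho+\sigma$. For reasons of ghost number, the only other term is quadratic and maps $H_1$ to $H_0$. So we have an exact sequence of complexes
\[
0\to Z_0\to Z\to Z_1\to0,\qquad Z_k=(H_k\otimes\Delta\otimes R,\ \rho+\sigma).
\]

The operators $\theta_\pm(Q)=\sigma(Q)\pm\rho(Q)$ on $H_k\otimes\Delta$ satisfy
\[
\theta_\pm(Q)^2=0,\qquad[\theta_+(Q),\theta_-(Q')]=4q(Q,Q').
\]
They make $H_k\otimes\Delta$ a module over the Clifford algebra of a hyperbolic space of dimension $N$. Since $8\mid N/2$, we have $\dim\Delta=2^{N/4}$, and this module has dimension $2^{N/2}$. It is therefore the Fock module $\wedge^\bullet(\fn_1/\rad q)$, with $\theta_+$ acting by exterior multiplication. Thus $Z_k$ is the Koszul complex of the linear forms that vanish on $\rad q$. Its cohomology is the polynomial ring $R'$ of functions on $\rad q$, placed in a single parity.

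The connecting map $\rH(Z_1)\to\rH(Z_0)$ is multiplication by some $\kappa\in R'$. The element $q_\tau\in I$ annihilates $\rH(Z)$ and is nonzero in $R'$, so $\kappa\neq0$. Hence $\rH(Z)\cong R'/(\kappa)$, and it lies in a single parity. It is the quotient of $R$ by a regular sequence of length $r=N/2+1$, or zero. So $\Ext^i_R(\rH(Z),R)=0$ for $i\neq r$.

Exchanging $\Delta_0$ and $\Delta_1$ reverses the parity of $\rH(Z)$. By~\eqref{eq:periodic} we can therefore arrange that $\cH^{j_0}(X_n)=0$, where $j_0=(1-c+r)/2$. Proposition~\ref{prop:gap} gives $[X_n]=0$ for large $n$.
\end{proof}

By Theorem~\ref{thm:main}, part (1) says that $\ell_N$ copies of any free Lorentzian theory with $N$ even have a finite off-shell model.

\subsection{Maximal supersymmetry}
The free vector multiplet in ten dimensions and linearized supergravity in eleven dimensions are BV multiplets, with $N=16$ and $N=32$. In both cases the pure spinor module is $R/I$ up to a shift; see~\cite{EHSW,ESW} for the first and~\cite{Ced,EH} for the second. Dimensional reduction restricts the momenta to a Lorentzian subspace, and gives the maximally supersymmetric theories in lower dimensions.

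\begin{cor}\label{cor:max}
Let $M$ be one of these two theories, or its reduction to a dimension $d\geq2$. The order of $[M]$ is $8$ for the vector multiplet and $128$ for supergravity. Thus $M^{\oplus n}$ has a finite off-shell model if and only if $8\mid n$, respectively $128\mid n$.
\end{cor}

\begin{proof}
Since $d\geq2$, the reduced theory has a lightlike momentum $\xi$ and a timelike momentum $\tau$. The complex $E_\xi$ is the same as before reduction. It is exact in negative degrees because $\xi\neq0$. Its cohomology in degree zero is the space of polarization states, of dimension $8+8$ or $128+128$, that is, $2^{N/4}$. To first order in $t$, the action on the transverse (and, for the graviton, traceless) bosonic polarizations is a nonzero multiple of $(\xi+t\tau)^2$ times the Euclidean norm. So $M$ is regular at $\xi$, and $|s(M)|=2^{N/4-1}$.

Theorem~\ref{thm:exist}(2) shows that $2^{N/4-1}[M]=0$. Conversely, if $n[M]=0$, then Theorems~\ref{thm:main} and~\ref{thm:sign} show that $2^{N/2-1}$ divides $2^{N/4}n$. So $2^{N/4-1}$ divides $n$.
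\end{proof}

By Remark~\ref{rmk:weights}, these divisibility conditions remain necessary for models that are not homogeneous under scaling.

\begin{cor}\label{cor:gauge}
Let $G$ be a compact simple group with Lie algebra $\mathfrak k$, acting trivially on $\fn$. Let $M$ be the vector multiplet with $16$ supercharges in a dimension $2\le d\le10$. Then $M\otimes\mathfrak k$ has no $G$-invariant finite off-shell model.
\end{cor}

\begin{proof}
The functor $X\mapsto(X\otimes\mathfrak k)^G$, with pairing induced by an invariant inner product on $\mathfrak k$, preserves equivalences and off-shell multiplets. It sends $M\otimes\mathfrak k$ to $M$, which has no finite off-shell model.
\end{proof}

\begin{rmk}\label{rmk:int}
Consider a local off-shell formulation of an interacting theory with finitely many fields. Its quadratic expansion about a vacuum that is invariant under $\fn$ and under constant gauge transformations is an invariant finite off-shell model of the linearized theory. In this sense Corollaries~\ref{cor:max} and~\ref{cor:gauge} exclude such formulations of maximal supergravity, and of maximally supersymmetric Yang--Mills theory with simple gauge group. This includes four-dimensional $\mathcal N=4$ Yang--Mills theory.
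\end{rmk}

\begin{cor}
Let $M$ be the ten-dimensional vector multiplet, and let $\Sigma\subset\fn_1$ be a real subspace. If $M$ has a finite off-shell model for the subalgebra $\Sigma\oplus\fn_2$, then $\dim\Sigma\le9$.
\end{cor}

\begin{proof}
Suppose that $\dim\Sigma\geq10$. For lightlike $\xi$, the radical of $q_\xi$ has dimension and codimension eight. So $q_\xi|_\Sigma$ is degenerate and nonzero, and $\xi$ is null for the subalgebra. Theorem~\ref{thm:sign} says that $\ell_{\dim\Sigma}$ divides $16$. But $\ell_{\dim\Sigma}\geq\ell_{10}=32$.
\end{proof}

The construction of~\cite{Ber,BBBM} attains this bound. Our last result shows what happens if we drop the reality conditions or impose Lorentz covariance.

\begin{cor}\label{cor:cov}
Let $M$ be the ten-dimensional vector multiplet. Over $\CC$, an odd number of copies of $M$ has no finite off-shell model. Over $\RR$, with $G=\mathrm{Spin}(9,1)$, no positive number of copies has a $G$-invariant finite off-shell model.
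\end{cor}

\begin{proof}
Here $I$ is the prime ideal of the cone of pure spinors, and the complex spin group acts transitively on its nonzero points. Apply Proposition~\ref{prop:generic}, noting that a nonzero definite real form is not hyperbolic.
\end{proof}

\end{document}
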